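\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=2.5cm,top=2.5cm,bottom=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\Texp}{T_{\mathrm{Exp}}}
\newcommand{\hTexp}{\widehat{T}_{\mathrm{Exp}}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bXi}{\boldsymbol{\Xi}}

\begin{document}

\title[The spine formula for interacting populations]{A short proof of the spine formula for interacting populations}
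\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider structured populations whose branching rates depend on their current composition. Bansaye has described the genealogical tree of such a population, together with an individual sampled at a given time, by a weighted Markov process with a spine. We give a short proof of this theorem under its original assumptions, extinction and explosion included. Once the labels are recorded in the state, both processes are Markov chains on countable sets. All the rates of the spine construction are then given by one formula, and the theorem is read from the density of a single path. The same computation yields a supermartingale and a version with several spines.
\end{abstract}

\maketitle

\section{Introduction}

A spine is a distinguished line of descent along which reproduction is biased. Spines were used by Chauvin and Rouault \cite{CR} for branching Brownian motion and by Lyons, Pemantle and Peres \cite{LPP} for Galton--Watson processes, then for branching random walks \cite{Lyons} and multitype processes \cite{KLPP}. In discrete time, the basic identity is elementary. One fixes a finite tree and a vertex of its last generation, and compares the probability of the tree with the probability that the spine construction produces this tree and ends at this vertex.

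These works rely on the independence of individuals. Bansaye \cite{B} introduced a spine for populations in continuous time which interact through density dependence. The bias is given by a positive function $\psi$ of the type of the spine and of the composition of the population, and it affects every individual. The main theorem of \cite{B} is a change of probability between this construction and the original tree with a sampled individual. It has been extended to continuous types by Medous \cite{M}, and used to study ancestral lineages by Kubasch \cite{K} and genealogies by Andr\'e, Foutel-Rodier and Schertzer \cite{AFS}.

The proof in \cite{B} is an induction on the number of branching events. Each step conditions both processes on their past, computes with test functions of product form and ends with a monotone class argument. A second argument then passes from the jump times to a fixed time. The proof in \cite{M} is also an induction on the jumps. Another route is outlined in \cite[Section 2.2]{AFS}, through It\^o's formula and a computation of generators in the spirit of \cite{PR}. It concerns the size of a single type population, assumes that there is no explosion, and adapts arguments of \cite{B} to obtain a true martingale.

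The aim of this paper is to prove the full theorem by one direct comparison, as in discrete time. We take as state the set $a$ of living individuals, with their labels and types. The original process is then a Markov chain on a countable set, with some rates $q(a,b)$. In the spine construction, the population moves from $a$ to $b$ and the spine from $e$ to a descendant $f$ of $e$ at rate
\[
q(a,b)\,\frac{\psi(b,f)}{\psi(a,e)},
\]
whether or not the event concerns the spine. The final label of the spine determines all its previous labels. So only one path has to be considered, and along this path the ratios telescope. The induction, the filtrations, the monotone class argument and the passage to a fixed time all disappear, and no martingale is needed.

The ingredients are not new. The comparison of marked and unmarked trees comes from \cite{LPP}. The density of a path of a Markov chain is classical \cite{Albert,Jacod}, and multiplying rates by a ratio is the generalized Doob transform \cite{PR,CT}. The two relations between rates in Lemma \ref{rates} appear, in other notation, inside the induction step of \cite{B}. Labelled populations serve as states in \cite{M}, where it is also noted that the label of the spine encodes its lineage. Our contribution is to show that, put together, these facts already prove the theorem. We use no result of \cite{B} or of its successors.

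\medskip
{\bf Example.}
Suppose that there is one type and that each individual of a population of size $z$ is replaced by $k$ children at rate $\tau_k(z)$, with $\tau_0(1)=0$. Take $\psi=1/z$. An event with $k$ children brings the size to $z'=z+k-1$, and its rate is multiplied by $z/z'$. It can happen in $z-1$ ways outside the spine, and in $k$ ways on the spine, according to the child who inherits it. This makes $z'$ ways, so the total jump rate is the same as in the original process. Now fix a history with successive sizes $z_0,\dots,z_n$ and one of its final individuals. The density of observing this history, with the spine ending at this individual, is the original density multiplied by
\[
\frac1{z_0}\cdot\frac{z_0}{z_1}\cdots\frac{z_{n-1}}{z_n}=\frac1{z_n}.
\]
Thus the spine is a uniform sample in the original tree, as found in \cite[Section 3.1]{B}. In general the total rates differ, which adds an exponential factor.

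\medskip
{\bf Outline of the paper.}
Section \ref{spine} defines the two processes, states the theorem and proves it. Section \ref{further}, which is not needed for the theorem, draws two more consequences from the same computation.

\medskip
We write $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. The set of types $\X$ is finite or countable. For vectors indexed by $\X$, we set $\langle\mathbf u,\bv\rangle=\sum_x\mathbf u_x\bv_x$ and $\|\bv\|_1=\sum_x|\bv_x|$, and $\be(x)$ is the unit vector in direction $x$. Statements of \cite{B} are numbered as in the arXiv version.

\section{Spine construction}\label{spine}

\subsection{The original process}
The composition of a population is the vector counting its individuals of each type. It belongs to $\mathcal Z=\{\bz\in\N_0^{\X}:\|\bz\|_1<\infty\}$. Labels belong to $\mathcal U=\bigcup_{k\ge1}\N^k$. We write $u\preccurlyeq w$, and call $u$ an ancestor of $w$, if $u$ is a prefix of $w$, possibly equal to $w$. The initial population is $\bx=\{(u,x_u):u\in\mathfrak g\}$, where $\mathfrak g\subset\N$ is finite and non-empty and $x_u$ is the type of $u$. Its composition is denoted by $\bv$. It is fixed throughout and omitted from the notation $\E$.

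When the composition is $\bz$, an individual $u$ of type $x$ is replaced by children of composition $\bk\in\mathcal Z$ at rate $\tau_\bk(x,\bz)$, where
\[
\tau(x,\bz)=\sum_{\bk\in\mathcal Z}\tau_\bk(x,\bz)<\infty.
\]
The children are labelled $(u,1),\dots,(u,\|\bk\|_1)$. The list $\by=(y_j)$ of their types is drawn from a given law $Q_\bk$ on the lists of composition $\bk$. Such a replacement is a \emph{branching event}. The process is constructed event after event, until the limit $\Texp\in(0,\infty]$ of the branching times. This limit is infinite if there are only finitely many events.

For $t<\Texp$, let $\G(t)$ be the set of labels alive at time $t$ and $\bZ(t)$ the composition. The tree $\T(t)$ is the set of triples $(u,L_u(t),Z_u)$, where $u$ is born by time $t$, $L_u(t)$ is the time it has lived during $[0,t]$ and $Z_u$ is its type. It belongs to the space $\mathbb T$ of finite trees whose nodes carry a life length and a type, endowed with the product $\sigma$-algebra.

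\subsection{The $\psi$-spine construction}
Let $\overline{\mathcal Z}=\{(x,\bz)\in\X\times\mathcal Z:\bz_x\ge1\}$. We fix a function $\psi:\overline{\mathcal Z}\to(0,\infty)$, extended by $0$ elsewhere. As in \cite{B}, we assume that $\psi\in\mathfrak D_{\mathcal G}$, which means that for all $(x,\bz)\in\overline{\mathcal Z}$,
\[
\sum_{\bk}\tau_\bk(x,\bz)\langle\bk,\psi(\cdot,\bz+\bk-\be(x))\rangle
+\sum_{y,\bk}\bz_y\,\tau_\bk(y,\bz)\,\psi(x,\bz+\bk-\be(y))<\infty.
\]
The spine construction also starts from $\bx$, and one of its living individuals, the spine, is distinguished. The initial spine is $e\in\mathfrak g$ with probability $\psi(x_e,\bv)/\langle\bv,\psi(\cdot,\bv)\rangle$. When the spine has type $x$ and the composition is $\bz$, the rules are the following.
\begin{itemize}
\item[(i)] An individual of type $y$ other than the spine is replaced by children of composition $\bk$ at rate
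\[
\widehat\tau_\bk(y,x,\bz)=\tau_\bk(y,\bz)\,\frac{\psi(x,\bz')}{\psi(x,\bz)},
\qquad\text{where }\bz'=\bz+\bk-\be(y).
\]
\item[(ii)] The spine is replaced by children of composition $\bk$ at rate
\[
\widehat\tau^{\,\star}_\bk(x,\bz)=\tau_\bk(x,\bz)\,\frac{\langle\bk,\psi(\cdot,\bz')\rangle}{\psi(x,\bz)},
\qquad\text{where }\bz'=\bz+\bk-\be(x).
\]
A given child, of type $y$, then becomes the spine with probability $\psi(y,\bz')/\langle\bk,\psi(\cdot,\bz')\rangle$.
\end{itemize}
In both cases, the children receive their labels and types as before, using $Q_\bk$. The explosion time is denoted by $\hTexp$. For $t<\hTexp$, we write $\A(t)$ for the tree, $\bXi(t)$ for the composition, $E(t)$ for the label of the spine and $Y(t)$ for its type.

\subsection{General result}
Define $\lambda=\mathcal G\psi/\psi$ on $\overline{\mathcal Z}$, where
\begin{align*}
\mathcal G\psi(x,\bz)={}&\sum_{\bk}\tau_\bk(x,\bz)\langle\bk,\psi(\cdot,\bz+\bk-\be(x))\rangle\\
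&+\sum_{y,\bk}(\bz_y-\delta^x_y)\,\tau_\bk(y,\bz)\,\psi(x,\bz+\bk-\be(y))
-\psi(x,\bz)\sum_y\bz_y\,\tau(y,\bz)
\end{align*}
and $\delta^x_y$ is the Kronecker symbol. On the event $\{\Texp>t,\ \G(t)\ne\varnothing\}$, an individual $U(t)$ is sampled from $\G(t)$. Given $\T(t)$, it equals $e$ with probability $p_e(\T(t))$, where the functions $p_e:\mathbb T\to[0,1]$ are measurable and arbitrary, subject to $\sum_{e\in\G(t)}p_e(\T(t))=1$ on this event. We set
\[
w(t)=\Ind{\hTexp>t}\,\frac{\exp\big(\int_0^t\lambda(Y(s),\bXi(s))\,ds\big)}{\psi(Y(t),\bXi(t))},
\qquad
\mathcal W(t)=w(t)\,p_{E(t)}(\A(t)),
\]
both being $0$ after explosion. The following statement is Theorem 1 of \cite{B}.

\begin{theorem}\label{main}
Let $\psi\in\mathfrak D_{\mathcal G}$. For every $t\ge0$ and every measurable function $F:\mathbb T\times\mathcal U\to\R_+$,
\[
\E\Big(\Ind{\Texp>t,\ \G(t)\ne\varnothing}\,F(\T(t),U(t))\Big)
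=\langle\bv,\psi(\cdot,\bv)\rangle\;\E\Big(\mathcal W(t)\,F(\A(t),E(t))\Big).
\]
\end{theorem}

For a uniform sample, the weight is $\mathcal W(t)=w(t)/\|\bXi(t)\|_1$.

\medskip
To prove the theorem, we view both processes as Markov chains. A \emph{configuration} is a finite set $a$ of pairs (label, type) in which no label is an ancestor of another. Configurations form a countable set, which contains $\bx$ and is stable under branching events. Let $X(t)$ and $\widehat X(t)$ be the configurations alive at time $t$ in the original process and in the spine construction.

A branching event can be read from the configurations before and after it: the parent is the only label lost and the children are the labels gained. Hence $X$ is a Markov chain with jump rates
\[
q(a,b)=\tau_\bk(x_u,\bz)\,Q_\bk(\by)
\]
if $b$ arises from $a$, of composition $\bz$, by replacing $(u,x_u)$ with children of composition $\bk$ and types $\by$, and $q(a,b)=0$ otherwise. Likewise, $(\widehat X,E)$ is a Markov chain on the pairs $(a,e)$, where $e$ is a label of $a$. We denote its jump rates by $\widehat q(a,e;b,f)$, and the total jump rates of the two chains by $R(a)$ and $\widehat R(a,e)$. Finally, $\psi(a,e)$ and $\lambda(a,e)$ stand for the values of $\psi$ and $\lambda$ at the type of $e$ and the composition of $a$.

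\begin{lemma}\label{rates}
For all pairs $(a,e)$ and $(b,f)$,
\begin{equation}\label{key}
\widehat q(a,e;b,f)=\Ind{e\preccurlyeq f}\,q(a,b)\,\frac{\psi(b,f)}{\psi(a,e)},
\qquad
\widehat R(a,e)=R(a)+\lambda(a,e)<\infty.
\end{equation}
\end{lemma}

\begin{proof}
Let $b$ arise from $a$ by the branching of $u$; if there is no such $u$, both sides of the first identity vanish. If $u\ne e$, then $e\preccurlyeq f$ means $f=e$, and the identity is rule (i) multiplied by $Q_\bk(\by)$. If $u=e$, then $e\preccurlyeq f$ means that $f$ is a child of $e$. In rule (ii), the factor $\langle\bk,\psi(\cdot,\bz')\rangle$ cancels between the rate and the probability of choosing $f$, and we get the identity again.

Next, divide the three terms of $\mathcal G\psi$ by $\psi$. They become the total rate of the events (ii), the total rate of the events (i), and $-R(a)$. All are finite, and their sum is $\lambda(a,e)$.
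\end{proof}

We also recall the law of a path. Consider a Markov chain on a countable set, with initial law $\mu$, jump rates $r(a,b)$ and finite total rates $r(a)$. By definition, it leaves $a$ for $b$ after a time in $d\theta$ with probability $r(a,b)\exp(-r(a)\theta)\,d\theta$, and it stays at $a$ longer than $\theta$ with probability $\exp(-r(a)\theta)$. Both expressions remain valid if $r(a)=0$. Multiplying them, the event that the chain visits exactly $a_0,\dots,a_n$ during $[0,t]$, with jumps at times $t_1<\dots<t_n$, has density
\begin{equation}\label{density}
\mu(a_0)\,\prod_{i=1}^n r(a_{i-1},a_i)\;\exp\Big(-\sum_{i=0}^n r(a_i)\,\Delta_i\Big)
\end{equation}
with respect to $dt_1\cdots dt_n$. Here $\Delta_i=t_{i+1}-t_i$, with $t_0=0$ and $t_{n+1}=t$. These paths with finitely many jumps make up exactly the event that the explosion time exceeds $t$.

\begin{proof}[Proof of Theorem \ref{main}]
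Set $c=\langle\bv,\psi(\cdot,\bv)\rangle$. Fix a path $\omega$ on $[0,t]$, made of jump times $t_1<\dots<t_n$ and configurations $a_0=\bx,a_1,\dots,a_n$, each arising from the previous one by a branching event. Let $D(\omega)$ be its density \eqref{density} for the chain $X$. Fix also a label $e$ of $a_n$.

Each label of $a_i$ has exactly one ancestor in $a_{i-1}$, namely itself or its parent, and the spine only moves to descendants. So $\widehat X$ follows $\omega$ with $E(t)=e$ if and only if $(\widehat X,E)$ follows the single path $(a_i,e_i)_{0\le i\le n}$ with the same jump times, where $e_i$ is the ancestor of $e$ in $a_i$. Write $\psi_i=\psi(a_i,e_i)$ and $\lambda_i=\lambda(a_i,e_i)$. By \eqref{key} and \eqref{density}, this path has density
\begin{align*}
\widehat D(\omega,e)
&=\frac{\psi_0}{c}\,\prod_{i=1}^n\Big(q(a_{i-1},a_i)\,\frac{\psi_i}{\psi_{i-1}}\Big)
\exp\Big(-\sum_{i=0}^n\big(R(a_i)+\lambda_i\big)\Delta_i\Big)\\
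&=D(\omega)\,\frac{\psi_n}{c}\,\exp\Big(-\sum_{i=0}^n\lambda_i\Delta_i\Big).
\end{align*}
On this path $w(t)=\exp(\sum_i\lambda_i\Delta_i)/\psi_n$, so that
\[
D(\omega)=c\,w(t)\,\widehat D(\omega,e).
\]
Multiply by $H(\omega,e)$, for a measurable function $H\ge0$, integrate over the jump times, and sum over $n$, the configurations and $e$. All terms are non-negative, and we obtain
\begin{equation}\label{paths}
\E\Big(\Ind{\Texp>t}\sum_{e\in\G(t)}H(X_{[0,t]},e)\Big)
=c\;\E\Big(w(t)\,H(\widehat X_{[0,t]},E(t))\Big),
\end{equation}
where $X_{[0,t]}$ and $\widehat X_{[0,t]}$ are the paths up to time $t$.

The life length of a label is the time during which it is present in the path. Thus $\T(t)=\mathfrak t(X_{[0,t]})$ and $\A(t)=\mathfrak t(\widehat X_{[0,t]})$ for the same measurable map $\mathfrak t$. Take $H(\omega,e)=p_e(\mathfrak t(\omega))\,F(\mathfrak t(\omega),e)$. By the definitions of $U(t)$ and $\mathcal W(t)$, identity \eqref{paths} is then the theorem.
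\end{proof}

\section{Martingale and multiple sampling}\label{further}

\subsection{The additive martingale}
For $u\in\G(t)$ and $s\le t$, let $Z_u(s)$ be the type of the ancestor of $u$ alive at time $s$. We consider
\[
M(t)=\Ind{\Texp>t}\sum_{u\in\G(t)}\exp\Big(-\int_0^t\lambda(Z_u(s),\bZ(s))\,ds\Big)\,\psi(Z_u,\bZ(t)).
\]
Proposition 2 of \cite{B} states that $M$ is a martingale when neither process explodes. Identity \eqref{paths} covers all cases. Let $(\mathcal F_t)$ be the natural filtration of $X$, sent to a cemetery state at time $\Texp$.

\begin{proposition}
The process $M$ is a non-negative $(\mathcal F_t)$-supermartingale. It is a martingale if and only if $\hTexp=\infty$ a.s.
\end{proposition}

\begin{proof}
Let $B\in\mathcal F_s$. On $\{\Texp>s\}$, it coincides with $\{X_{[0,s]}\in C\}$ for some measurable set of paths $C$. For $t\ge s$, apply \eqref{paths} with $H(\omega,u)$ equal to $\mathbf 1_C(\omega_{[0,s]})$ times the term of index $u$ in $M(t)$. Along the spine this term is $1/w(t)$, so
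\[
\E\big(\mathbf 1_B\,M(t)\big)=c\;\P\big(\hTexp>t,\ \widehat X_{[0,s]}\in C\big).
\]
The right-hand side is finite and non-increasing in $t\ge s$, which is the supermartingale property. In particular $\E(M(t))=c\,\P(\hTexp>t)$, and this is constant if and only if $\hTexp=\infty$ a.s.
\end{proof}

\subsection{Several spines}
The sampling of several individuals is raised as a question in \cite{B}. We refer to \cite{HR} for branching processes and to \cite{AFS} for a recursive formula in the single type density dependent case. Here \eqref{key} provides a forward construction directly.

Fix $m\ge1$. We now mark a configuration $a$ by an $m$-tuple $e$ of its labels, repetitions being allowed, and read $e\preccurlyeq f$ coordinate by coordinate. Let $\psi$ be a positive function of these pairs $(a,e)$. Define $\widehat q$ by the first identity of \eqref{key}, assume that the total rates $\widehat R(a,e)$ are finite, and set $\lambda(a,e)=\widehat R(a,e)-R(a)$. Let $(\widehat X,E)$ be the chain with rates $\widehat q$, started from $(\bx,e)$ with probability $\psi(\bx,e)/c$, where $c=\sum_{e\in\mathfrak g^m}\psi(\bx,e)$. Its explosion time is again denoted by $\hTexp$.

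\begin{proposition}
For every $t\ge0$ and every measurable function $H\ge0$,
\begin{align*}
&\E\Big(\Ind{\Texp>t}\sum_{e\in\G(t)^m}H(X_{[0,t]},e)\Big)\\
&\qquad=c\;\E\bigg(\Ind{\hTexp>t}\,
\frac{\exp\big(\int_0^t\lambda(\widehat X(s),E(s))\,ds\big)}{\psi(\widehat X(t),E(t))}\,
H(\widehat X_{[0,t]},E(t))\bigg).
\end{align*}
\end{proposition}

\begin{proof}
Both identities in \eqref{key} now hold by definition. Along a path $a_0,\dots,a_n$, each $m$-tuple of labels of $a_i$ has exactly one ancestor $m$-tuple in $a_{i-1}$. Apart from \eqref{density} and the initial law, these are the only facts used to prove \eqref{paths}, so that proof applies unchanged.
\end{proof}

Including the factor $(\#\G(t))^{-m}$ in $H$ gives the law of the tree together with $m$ individuals sampled uniformly with replacement.

\begin{thebibliography}{99}

\bibitem{Albert} A.~Albert. Estimating the infinitesimal generator of a continuous time, finite state Markov process. \emph{Ann. Math. Statist.} 33 (1962), 727--753.

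\bibitem{AFS} M.~Andr\'e, F.~Foutel-Rodier and E.~Schertzer. Moments of density-dependent branching processes and their genealogy. arXiv:2509.05231 (2025).

\bibitem{B} V.~Bansaye. Spine for interacting populations and sampling. \emph{Bernoulli} 30 (2024), 1555--1585. arXiv:2105.03185.

\bibitem{CR} B.~Chauvin and A.~Rouault. KPP equation and supercritical branching Brownian motion in the subcritical speed area. Application to spatial trees. \emph{Probab. Theory Related Fields} 80 (1988), 299--314.

\bibitem{CT} R.~Chetrite and H.~Touchette. Nonequilibrium Markov processes conditioned on large deviations. \emph{Ann. Henri Poincar\'e} 16 (2015), 2005--2057.

\bibitem{HR} S.~C.~Harris and M.~I.~Roberts. The many-to-few lemma and multiple spines. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 53 (2017), 226--242.

\bibitem{Jacod} J.~Jacod. Multivariate point processes: predictable projection, Radon--Nikodym derivatives, representation of martingales. \emph{Z. Wahrsch. Verw. Gebiete} 31 (1975), 235--253.

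\bibitem{K} M.~Kubasch. Empirical distribution of ancestral lineages in populations with density-dependent interactions. arXiv:2503.00849 (2025).

\bibitem{KLPP} T.~Kurtz, R.~Lyons, R.~Pemantle and Y.~Peres. A conceptual proof of the Kesten--Stigum theorem for multi-type branching processes. In \emph{Classical and Modern Branching Processes}, IMA Vol. Math. Appl. 84, Springer (1997), 181--185.

\bibitem{Lyons} R.~Lyons. A simple path to Biggins' martingale convergence for branching random walk. In \emph{Classical and Modern Branching Processes}, IMA Vol. Math. Appl. 84, Springer (1997), 217--221.

\bibitem{LPP} R.~Lyons, R.~Pemantle and Y.~Peres. Conceptual proofs of $L\log L$ criteria for mean behavior of branching processes. \emph{Ann. Probab.} 23 (1995), 1125--1138.

\bibitem{M} C.~Medous. Spinal constructions for continuous type-space branching processes with interactions. arXiv:2309.15449 (2023).

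\bibitem{PR} Z.~Palmowski and T.~Rolski. A technique for exponential change of measure for Markov processes. \emph{Bernoulli} 8 (2002), 767--785.

\end{thebibliography}

\end{document}
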